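\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}[section]
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Lat}[1]{\mathrm{Lat}(#1)}
\newcommand{\Alg}[1]{\mathrm{Alg}(#1)}
\newcommand{\Conv}[1]{\mathrm{Conv}(#1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Weak* rigged modules and similarity of lattices]{Weak* rigged modules, lattice homomorphisms and similarity of commutative subspace lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eleftherakis showed that the weak* rigged modules over a nest algebra are the spaces $Op(\theta)$ defined by continuous nest homomorphisms $\theta$. We extend this classification to all CSL algebras and, after an infinite ampliation, to all unital dual operator algebras. It follows that two CSL algebras are weakly* Morita equivalent if and only if their lattices are isomorphic. Over a separably acting algebra, the weak* rigged modules are exactly the modules which are $(1+\epsilon)$-complemented in a free module for every $\epsilon>0$. As an application we determine which isomorphisms between separably acting CSLs are implemented by invertible operators.
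\end{abstract}

\section{Introduction}

The $W^*$-modules over a von Neumann algebra $B$ have two classical descriptions. They correspond to the normal representations of the commutant of $B$ \cite{rief}, and they are the orthogonal summands of free modules \cite{pas}. Blecher and Kashyap \cite{bk2} introduced their analogue over a non-selfadjoint dual operator algebra, the {\em weak* rigged modules}. The general theory was continued in \cite{bkraus, bk3, b}. These modules need not be contractively complemented in free modules \cite{bkraus}.

Over a nest algebra $\Alg{\cl L}$ they were classified by Eleftherakis \cite[Theorem 3.3]{source}. They are the spaces
\begin{equation}\label{op}
Op(\theta)=\{y:\ \theta(P)^\bot yP=0\ \ \forall P\in\cl L\},
\end{equation}
where $\theta$ is a continuous homomorphism of $\cl L$ onto a nest. The proof rests on the Morita theorem for nest algebras \cite{ele3}, which uses finite rank operators. For a commutative subspace lattice (CSL) it was known that the identity lies in the weak* closed span of the products of $Op(\theta)$ with the opposite module \cite[Theorem 4.3]{ele}, \cite[Theorem 5.6]{source}. This gives no control of norms, and the definition of a weak* rigged module requires contractions.

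In this paper we remove the restriction to nests. Our main result, Theorem \ref{main}, is the following.

\medskip
{\em Let $B$ be a CSL algebra, or any unital dual operator algebra represented with infinite multiplicity. Then $\theta\mapsto Op(\theta)$ is a bijection between the normal homomorphisms of $\Lat{B}$, up to unitary equivalence, and the right weak* rigged modules over $B$, up to isomorphism.}
\medskip

Normal homomorphisms are defined below. For a CSL they are exactly the continuous homomorphisms onto CSLs, and for a von Neumann algebra they are the normal representations of the commutant. No separability is assumed.

In Section 2 we show that $Op(\theta)$ is weak* rigged. In Section 3 we prove the converse. We deduce that two CSL algebras are weakly* Morita equivalent if and only if their lattices are isomorphic, which was proved for nests in \cite{ele3}.

In Section 4 we show that a module over a separably acting algebra is weak* rigged if and only if it is $(1+\epsilon)$-complemented in a free module for every $\epsilon>0$. Consequently, weakly* Morita equivalent separably acting algebras are stably isomorphic with arbitrarily small distortion. Stable isomorphism with no distortion is a strictly stronger relation \cite{elepaul, ele3}. We do not know whether separability is needed in this section.

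The examples of Section 5 show that $\epsilon$ cannot be $0$, and that the bijection above fails for a general reflexive algebra if we do not amplify it.

In Section 6 we prove a similarity theorem. For an isomorphism $\theta$ between separably acting CSLs, the following are equivalent:

(i) $\theta$ is implemented by an invertible operator;

(ii) $\theta$ is implemented by invertible operators arbitrarily close to unitaries;

(iii) $\theta$ is a uniform limit of unitary equivalences;

(iv) $\theta$ preserves multiplicity on the Boolean intervals.

\noindent For nests this is due to Davidson \cite{davsim}, following Andersen \cite{and} and Larson \cite{lar}. Davidson also obtains an invertible operator which is a compact perturbation of a unitary, and we make no such assertion. Approximate unitary equivalence of completely distributive CSLs was studied by Davidson and Pitts \cite{dp}. Our proof uses none of these results.

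\medskip

We now fix the terminology, referring to \cite{bm} for operator spaces and to \cite{dav} for reflexive algebras. All algebras are unital. An isomorphism of dual operator modules or algebras, written $\cong$, is completely isometric and weak* bicontinuous. We write $C_n(X)$ and $R_n(X)$ for the columns and rows of length $n$ over $X$. The {\em free module} $C^w_J(B)$ consists of the bounded columns over $B$ indexed by a set $J$.

\begin{definition}\label{rigged}\cite{bk2}
A right dual operator module $Y$ over a dual operator algebra $B$ is \textbf{weak* rigged} if there are nets of weak* continuous completely contractive module maps $\phi_t:Y\to C_{n(t)}(B)$ and $\psi_t:C_{n(t)}(B)\to Y$ such that $\psi_t\phi_t(y)\to y$ weak* for each $y\in Y$.
\end{definition}

A \textbf{lattice} on $H$ is a set $\cl L$ of projections which contains $0$ and $I$ and is closed under arbitrary suprema and infima. It is a \textbf{CSL} if its members commute. We denote its weak* closed convex hull by $\Conv{\cl L}$. A \textbf{homomorphism} of $\cl L$ is a map $\theta$ into the projections of a Hilbert space $K_\theta$ which preserves $0$, $I$ and finite suprema and infima. It is \textbf{continuous} if it preserves all suprema and infima. We write $\iota$ for the identity homomorphism, $\theta^{(n)}$ for the direct sum of $n$ copies of $\theta$, and
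$$Op(\sigma,\tau)=\{T\in B(K_\sigma,K_\tau):\ \tau(P)^\bot T\sigma(P)=0\ \ \forall P\in\cl L\}.$$
Thus $Op(\theta)=Op(\iota,\theta)$ and $Op(\iota)=\Alg{\cl L}$.

\begin{definition}
A homomorphism $\theta$ of $\cl L$ is \textbf{normal} if it extends to a $*$-representation of $C^*(\Conv{\cl L})$ which is weak* continuous on $\Conv{\cl L}$. The extension is unique, and we also denote it by $\theta$.
\end{definition}

A normal homomorphism is continuous, and it is continuous for the strong operator topologies. Normality passes to direct sums and to restrictions to reducing subspaces. We call $\theta$ \textbf{cyclic} if $C^*(\theta(\cl L))$ has a cyclic vector. Every normal homomorphism is a direct sum of cyclic ones.

A weak* closed algebra has \textbf{infinite multiplicity} if it has the form $B_0\otimes I$ on $H_0\otimes\ell^2$. Such an algebra is reflexive, and every dual operator algebra is isomorphic to one. We call $B\subset B(H)$ \textbf{admissible} if it is a CSL algebra or has infinite multiplicity.

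We often use the fact that a net of contractions which converges weakly to $I$ converges strongly. We also need the following known results.

\begin{theorem}\label{A1}\cite{arv, dav2}
Every CSL $\cl L$ satisfies $\Lat{\Alg{\cl L}}=\cl L$. In particular, it is strongly closed.
\end{theorem}

\begin{theorem}\label{A2}\cite[Section 3.1]{bk2}
A right weak* rigged module over $B\subset B(H)$ is isomorphic to a weak* closed right $B$-module $Y\subset B(H,K)$ with the following property. There are a space $X\subset B(K,H)$ with $XY\subset B$ and nets of contractions $x_t\in C_{n(t)}(X)$, $y_t\in R_{n(t)}(Y)$ such that $y_tx_t\to I_K$ weak*.
\end{theorem}

\begin{theorem}\label{A3}\cite[Theorems 3.3 and 3.6]{bk}
Dual operator algebras $A,B$ are weakly* Morita equivalent if and only if there are dual operator bimodules ${}_BX_A$, ${}_AY_B$ and separately weak* continuous, completely contractive, balanced bimodule maps $X\times Y\to B$, $Y\times X\to A$, written as products, such that:

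(i) $(xy)x'=x(yx')$ and $(yx)y'=y(xy')$;

(ii) $I_A$ is a weak* limit of products of a finite contractive row over $Y$ with a finite contractive column over $X$, and so is $I_B$ with $X$ and $Y$ interchanged.

In this case $Y$ is weak* rigged over $B$, and left multiplication identifies $A$ with the algebra of weak* continuous completely bounded $B$-module maps on $Y$.
\end{theorem}

The last result is a case of the max-flow min-cut theorem.

\begin{theorem}\label{A4}\cite{ff}
Let $a,b$ be finite positive measures on a finite partially ordered set $\Lambda$. There is a positive measure $c$ on $\{(i,j):i\le j\}$ whose marginals are dominated by $a$ and $b$ respectively, and whose mass is the minimum of $a(\Lambda\setminus U)+b(U)$ over the increasing sets $U\subset\Lambda$.
\end{theorem}

\section{Normal lattice homomorphisms}

We first identify the normal homomorphisms of a CSL. The description of its convex hull which occurs in the proof is known.

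\begin{proposition}\label{B1}
A homomorphism $\theta$ of a CSL $\cl L$ is normal if and only if it is continuous and has commuting range. In this case $\theta(\cl L)$ is a CSL.
\end{proposition}
\noindent\textbf{Proof} Only the sufficiency needs proof. The set $\cl S=\{P\oplus\theta(P):P\in\cl L\}$ is a CSL. We claim that $\Conv{\cl S}\subset C^*(\cl S)$.

If $h$ is a convex combination of members of $\cl S$, its spectral projections $\chi_{(s,1]}(h)$ are lattice polynomials in these members. Hence $f(h)\in\Conv{\cl S}$ for every continuous increasing $f:[0,1]\to[0,1]$. By strong approximation this holds for all $h\in\Conv{\cl S}$, and a monotone limit gives $\chi_{(s,1]}(h)\in\Conv{\cl S}$. Every $k\in\Conv{\cl S}$ satisfies $aka^*\le k$ for all contractions $a\in\Alg{\cl S}$. So a projection in $\Conv{\cl S}$ is invariant under $\Alg{\cl S}$, and lies in $\cl S$ by Theorem \ref{A1}. Therefore $h=\int_0^1\chi_{(s,1]}(h)\,ds\in C^*(\cl S)$.

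The minimal projections of the algebra generated by a finite sublattice of $\cl S$ have the form $PQ^\bot\oplus\theta(P)\theta(Q)^\bot$, and $PQ^\bot=0$ implies $\theta(P)\theta(Q)^\bot=0$. Thus restriction to the first summand is a $*$-isomorphism of $C^*(\cl S)$ onto $C^*(\cl L)$. It maps the compact set $\Conv{\cl S}$ continuously and bijectively onto $\Conv{\cl L}$, so it is a homeomorphism between these sets. Its inverse provides the required extension of $\theta$. $\qquad\Box$

\medskip

In the rest of this section $B\subset B(H)$ is admissible and $\cl L=\Lat{B}$.

\begin{lemma}\label{B2}
Let $\theta$ be normal, $\xi\in K_\theta$ be a unit vector and $\epsilon>0$. There are $n\in\mathbb N$ and a unit vector $\eta\in H^n$ such that
$$\left|\,\|P^{(n)}\eta\|^2-\|\theta(P)\xi\|^2\right|<\epsilon\qquad\forall P\in\cl L.$$
If $\cl L$ is a CSL we may take $n=1$.
\end{lemma}
\noindent\textbf{Proof} The state $\omega(h)=\ip{\theta(h)\xi}{\xi}$ of $C^*(\Conv{\cl L})$ is a pointwise limit of a net $(\omega_i)$ of convex combinations of vector states of $H$. Both $\omega$ and the $\omega_i$ are continuous affine functions on the compact convex set $\Conv{\cl L}$. A probability measure acts on such functions as evaluation at its barycentre. Hence $\omega_i\to\omega$ weakly in $C(\Conv{\cl L})$. By Mazur's theorem some convex combination of the $\omega_i$ is uniformly within $\epsilon$ of $\omega$. This gives $\eta$. The last assertion holds because every normal state of an abelian von Neumann algebra is a vector state. $\qquad\Box$

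\medskip

The next lemma produces operators from lattice inequalities. For CSLs it is an approximate form of the interpolation theorem of Hopenwasser \cite{hop}, which extends that of Lance \cite{lance}.

\begin{lemma}\label{B3}
Let $\sigma,\tau$ be normal, $\xi\in K_\sigma$, $\eta\in K_\tau$ and $\epsilon>0$. Suppose that
\begin{equation}\label{dom}
\|\tau(P)^\bot\eta\|^2\le\|\sigma(P)^\bot\xi\|^2+\epsilon^2\qquad\forall P\in\cl L.
\end{equation}
Then there is a contraction $T\in Op(\sigma,\tau)$ with $\|T\xi-\eta\|\le\epsilon$.
\end{lemma}
\noindent\textbf{Proof} {\em Case 1: $\cl L$ is a CSL.} Let $\cl F$ be a finite sublattice containing $0$ and $I$, and let $(E_i)$ be the minimal projections of $C^*(\cl F)$. Write $i\le j$ if every member of $\cl F$ which dominates $E_i$ also dominates $E_j$. The members of $\cl F$ are the sums of the $E_i$ over increasing sets. Put
$$\xi_i=\sigma(E_i)\xi,\quad \eta_j=\tau(E_j)\eta,\quad a_i=\|\xi_i\|^2,\quad b_j=\|\eta_j\|^2.$$
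By (\ref{dom}) and Theorem \ref{A4} there are $c_{ij}\ge0$, vanishing unless $i\le j$, with
$$\sum_jc_{ij}\le a_i,\qquad b_j':=\sum_ic_{ij}\le b_j,\qquad\sum_jb'_j\ge\|\eta\|^2-\epsilon^2.$$
Define
$$T_{\cl F}=\sum_{c_{ij}>0}\frac{c_{ij}}{a_ib_j}\ip{\,\cdot\,}{\xi_i}\eta_j.$$
This is a contraction by the Cauchy--Schwarz inequality, and $\tau(P)^\bot T_{\cl F}\sigma(P)=0$ for $P\in\cl F$. Also
$$\|T_{\cl F}\xi-\eta\|^2=\sum_{b_j>0}(1-b'_j/b_j)^2b_j\le\sum_j(b_j-b_j')\le\epsilon^2.$$
Take for $T$ a weak* cluster point of the net $(T_{\cl F})$.

{\em Case 2: $B$ has infinite multiplicity.} We begin by extending $\sigma$ and $\tau$ to matrices. The projections of $I\otimes B(\ell^2)$ belong to $\cl L$, so $I\otimes B(\ell^2)\subset C^*(\cl L)$. Given $m$, choose isometries $v_0,\dots,v_m$ in $I\otimes B(\ell^2)$ with $\sum v_iv_i^*=I$. The unitary $(v_0,\dots,v_m)$ shows that $\Lat{B^{(m+1)}}$ consists of the matrices $R=[v_i^*Pv_j]$, $P\in\cl L$. The row $(\sigma(v_0),\dots,\sigma(v_m))$ is also unitary. So entrywise application of $\sigma$ is a homomorphism of $\Lat{B^{(m+1)}}$, and the same holds for $\tau$.

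Since $v_0$ is a strong limit of unitaries in $I\otimes B(\ell^2)$, the corner $R_{00}$ belongs to $\Conv{\cl L}$. By normality, (\ref{dom}) therefore gives
\begin{equation}\label{dom2}
\|\tau(R)^\bot(\eta,0,\dots,0)\|^2\le\|\sigma(R)^\bot(\xi,0,\dots,0)\|^2+\epsilon^2
\end{equation}
for all $R\in\Lat{B^{(m+1)}}$.

Write $\omega_{u,w}(T)=\ip{Tu}{w}$. Fix a unit vector $\zeta\in K_\tau$ and a number $a$ greater than the norm of $\omega_{\xi,\zeta}$ on $Op(\sigma,\tau)$. By the Hahn--Banach theorem and weak* compactness, it suffices to prove that $|\ip{\eta}{\zeta}|\le a+\epsilon$.

The preannihilator of $Op(\sigma,\tau)$ is the closed span of the functionals $\omega_{u,w}$ with $u=\sigma(P)u$, $w=\tau(P)^\bot w$ for some $P\in\cl L$. Hence, on $B(K_\sigma,K_\tau)$,
$$\omega_{\xi,\zeta}=\sum_{i=1}^k\omega_{u_i,w_i}+\sum_{j=1}^l\omega_{u'_j,w'_j},$$
where $u_i=\sigma(P_i)u_i$, $w_i=\tau(P_i)^\bot w_i$ and $\sum\|u_j'\|^2=\sum\|w'_j\|^2\le a$. Put $m=k+l$, $t=\sqrt\epsilon$, and consider the $(m+1)$-tuples
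$$u=(\xi,(u_i),(tu'_j)),\qquad w=(\zeta,(-w_i),(-t^{-1}w_j')).$$
Applying the last identity to rank one operators, we see that the coordinatewise inner products of $u$ with any $\alpha\in K_\sigma$, and of $w$ with any $\beta\in K_\tau$, form orthogonal vectors of $\mathbb C^{m+1}$. So there is a scalar projection $p\in M_{m+1}$ with $pu=u$ and $pw=0$. In $\Lat{B^{(m+1)}}$ define
$$Q=p\wedge(I\oplus P_1\oplus\dots\oplus P_k\oplus I^{(l)}),\qquad R=Q\vee(0\oplus I^{(k)}\oplus0^{(l)}).$$

The vector $u$ is in the range of $\sigma(Q)$, so $(\xi,0,(tu_j'))$ is in the range of $\sigma(R)$. Thus
$$\|\sigma(R)^\bot(\xi,0,0)\|^2\le t^2a.$$
Both $w$ and $(0,(w_i),0)$ are annihilated by $\tau(Q)$. So their sum $w^\circ=(\zeta,0,(-t^{-1}w'_j))$ is annihilated by $\tau(R)$. Now (\ref{dom2}) yields
$$|\ip{\eta}{\zeta}|^2=|\ip{\tau(R)^\bot(\eta,0,0)}{w^\circ}|^2\le(t^2a+\epsilon^2)(1+a/t^2)=(a+\epsilon)^2.\qquad\Box$$

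\begin{lemma}\label{B4}
Let $\sigma,\tau_1,\tau_2,\dots$ be normal, let $\xi$ be a cyclic vector for $\sigma$, and let $\eta_k\in K_{\tau_k}$ satisfy
$$\sup_{P\in\cl L}\left|\,\|\tau_k(P)\eta_k\|^2-\|\sigma(P)\xi\|^2\right|\to0.$$
Then there are contractions $x_k\in Op(\sigma,\tau_k)$, $y_k\in Op(\tau_k,\sigma)$ with $y_kx_k\to I$ strongly.
\end{lemma}
\noindent\textbf{Proof} Lemma \ref{B3}, used in both directions, gives such contractions with $\|x_k\xi-\eta_k\|\to0$ and $\|y_k\eta_k-\xi\|\to0$. Put $e_k=y_kx_k$. The closed subspace $M=\{\zeta:e_k\zeta\to\zeta\}$ contains $\xi$. If $\zeta\in M$ and $Q\in\sigma(\cl L)$, then $Q^\bot e_kQ^\bot=Q^\bot e_k$, so
$$\ip{e_kQ^\bot\zeta}{Q^\bot\zeta}=\ip{e_k\zeta}{Q^\bot\zeta}\to\|Q^\bot\zeta\|^2.$$
As the $e_k$ are contractions, $Q^\bot\zeta\in M$. Since $\xi$ is cyclic, $M=K_\sigma$. $\qquad\Box$

\begin{theorem}\label{B5}
Let $\theta$ be a normal homomorphism of $\cl L$. There are nets of contractions $x_t\in Op(\theta,\iota^{(n(t))})$ and $y_t\in Op(\iota^{(n(t))},\theta)$, with $n(t)$ finite, such that $y_tx_t\to I$ strongly. Consequently $Op(\theta)$ is a right weak* rigged module over $B$.
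\end{theorem}
\noindent\textbf{Proof} For cyclic $\theta$ the first assertion follows from Lemmas \ref{B2} and \ref{B4}. In general, decompose $\theta$ into cyclic summands. Take direct sums of the resulting contractions over finite sets of summands, extended by zero on the others. The maps $\phi_t(z)=x_tz$ and $\psi_t(b)=y_tb$ then satisfy Definition \ref{rigged}. $\qquad\Box$

\begin{proposition}\label{B6}
Let $\sigma,\tau$ be normal. Left multiplication is a complete isometry of $Op(\sigma,\tau)$ onto the space of weak* continuous completely bounded $B$-module maps from $Op(\sigma)$ to $Op(\tau)$.
\end{proposition}
\noindent\textbf{Proof} Left multiplication is completely contractive. Let $(x_t),(y_t)$ be the nets of Theorem \ref{B5} for $\sigma$. They show that the ranges of the members of $Op(\sigma)$ span $K_\sigma$, so left multiplication is injective. Given a module map $u$ as in the statement, the operators $T_t=u(y_t)x_t\in Op(\sigma,\tau)$ have norm at most $\|u\|_{cb}$. Moreover $T_tz=u(y_tx_tz)\to u(z)$ weak* for $z\in Op(\sigma)$. So any weak* cluster point of $(T_t)$ implements $u$. The same estimate applies to matrices of maps. $\qquad\Box$

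\section{Right weak* rigged modules over dual operator algebras}

The converse of Theorem \ref{B5} holds for every reflexive algebra.

\begin{theorem}\label{C1}
Let $B\subset B(H)$ be reflexive and let $Y$ be a right weak* rigged module over $B$. Then $Y\cong Op(\theta)$ for a normal homomorphism $\theta$ of $\cl L=\Lat{B}$.
\end{theorem}
\noindent\textbf{Proof} Take $K,X,x_t,y_t$ as in Theorem \ref{A2}. As in \cite{source}, let $\theta(P)$ be the projection onto the closed span of $YP(H)$. Then $Y\subset Op(\theta)$, and $X\subset Op(\theta,\iota)$ because $XY\subset B$. If $z\in Op(\theta)$, then $Xz\subset\Alg{\cl L}=B$, so $z=\lim y_t(x_tz)\in Y$. Hence $Y=Op(\theta)$.

The map $\theta$ preserves suprema by its definition. Since $\zeta=\lim y_tx_t\zeta$ for $\zeta\in K$, we have $\zeta\in\theta(P)(K)$ if and only if $X\zeta\subset P(H)$. So $\theta$ preserves $I$ and infima as well.

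Fix $t$, and write $x=x_t$, $y=y_t$ and $Q=\theta(P)$. We let operators on $H$ act diagonally on $H^{n(t)}$. From $P^\bot xQ=0$ and $Q^\bot yP=0$ we obtain, for $\xi\in K$,
\begin{align*}
\|Px\xi-xQ\xi\|^2&=\|PxQ^\bot\xi\|^2=\|xQ^\bot\xi\|^2-\|P^\bot x\xi\|^2\\
&\le\|Q^\bot\xi\|^2-\|Q^\bot yx\xi\|^2\le2\|\xi\|\,\|\xi-yx\xi\|.
\end{align*}
The bound does not depend on $P$. Let $G$ be the weak* closed convex hull of the pairs $(P,\theta(P))$. It follows that $\|hx_t\xi-x_tk\xi\|\to0$ for all $(h,k)\in G$ and $\xi\in K$.

Let $(h_i,k_i)\in G$, $1\le i\le m$, and let $q$ be a polynomial in noncommuting variables. Induction on the degree gives
$$\|q(h_1,\dots,h_m)x_t\xi-x_tq(k_1,\dots,k_m)\xi\|\to0.$$
Since $\|x_t\zeta\|\to\|\zeta\|$ for every $\zeta\in K$, we conclude that
\begin{equation}\label{poly}
\|q(k_1,\dots,k_m)\|\le\|q(h_1,\dots,h_m)\|.
\end{equation}
Thus $G$ is the graph of a map on $\Conv{\cl L}$ which extends to a $*$-representation of $C^*(\Conv{\cl L})$. This map is weak* continuous because $G$ is compact. $\qquad\Box$

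\begin{theorem}\label{main}
Let $B$ be admissible, $\cl L=\Lat{B}$, and let $Y$ be a right dual operator $B$-module. The following are equivalent:

(i) $Y$ is weak* rigged.

(ii) $Y\cong Op(\theta)$ for a normal homomorphism $\theta$ of $\cl L$.

\noindent The homomorphism $\theta$ is unique up to unitary equivalence. If $\cl L$ is a CSL, these conditions are also equivalent to:

(iii) $Y\cong Op(\theta)$ for a continuous homomorphism $\theta$ of $\cl L$ onto a CSL.
\end{theorem}
\noindent\textbf{Proof} The equivalences are Theorems \ref{B5} and \ref{C1} and Proposition \ref{B1}. By Proposition \ref{B6}, an isomorphism of $Op(\sigma)$ onto $Op(\tau)$ is implemented by a contraction $T\in Op(\sigma,\tau)$ with a contractive inverse in $Op(\tau,\sigma)$. So $T$ is unitary and $T\sigma(P)T^*=\tau(P)$ for all $P$. $\qquad\Box$

\medskip

We turn to Morita equivalence.

\begin{definition}
We say that $\sigma$ \textbf{factors approximately through} $\tau$ if there are nets of contractions $x_t\in Op(\sigma,\tau)$, $y_t\in Op(\tau,\sigma)$ with $y_tx_t\to I$ strongly.
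\end{definition}

\begin{lemma}\label{C3}
Let $B$ be admissible, $\cl L=\Lat{B}$, and let $A$ be weakly* Morita equivalent to $B$. Then $A\cong\Alg{\theta(\cl L)}$ for a normal homomorphism $\theta$ such that $\iota$ factors approximately through $\theta^{(\infty)}$.
\end{lemma}
\noindent\textbf{Proof} Take $X,Y$ as in Theorem \ref{A3} and write $Y=Op(\theta)$. Proposition \ref{B6} identifies $A$ with $Op(\theta,\theta)=\Alg{\theta(\cl L)}$. The identification is weak* continuous because $Y(H)$ spans $K_\theta$ and the action of $A$ on $Y$ is separately weak* continuous. Proposition \ref{B6} also represents the maps $y\mapsto xy$, $x\in X$, completely contractively by members of $Op(\theta,\iota)$. Now use the net for $I_B$ in Theorem \ref{A3}(ii). $\qquad\Box$

\begin{theorem}\label{C4}
Let $\cl L,\cl N$ be CSLs. The algebras $\Alg{\cl L}$ and $\Alg{\cl N}$ are weakly* Morita equivalent if and only if $\cl L$ and $\cl N$ are isomorphic.
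\end{theorem}
\noindent\textbf{Proof} A lattice isomorphism $\theta:\cl L\to\cl N$ and its inverse are continuous, hence normal. Theorem \ref{B5}, applied to both, shows that $Y=Op(\theta)$ and $X=Op(\theta^{-1})$ satisfy the conditions of Theorem \ref{A3}.

Conversely, take $\theta$ from Lemma \ref{C3} with $A=\Alg{\cl N}$. If $\theta(P)\le\theta(Q)$, then $Q^\bot TP=0$ for every $T$ in the product $Op(\theta^{(\infty)},\iota)\,Op(\iota,\theta^{(\infty)})$, so $P\le Q$. Thus $\cl L$ is isomorphic to the CSL $\theta(\cl L)$. By Theorem \ref{A1}, the lattice of a CSL algebra $A$ is the set of contractive idempotents $p\in A$ with $(I-p)Ap=0$. So $A\cong\Alg{\theta(\cl L)}$ implies that $\cl N$ is isomorphic to $\theta(\cl L)$. $\qquad\Box$

\section{Complemented submodules of free modules}

In this section we replace approximate factorizations by exact ones. For homomorphisms $\sigma,\tau$ of the same lattice, write $\sigma\precsim\tau$ if for every $\epsilon>0$ there are $x\in Op(\sigma,\tau)$ and $y\in Op(\tau,\sigma)$ with
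$$yx=I,\qquad\|x\|,\|y\|\le1+\epsilon.$$
Write $\sigma\sim\tau$ if we can also arrange that $xy=I$. Both relations are transitive and pass to direct sums.

The use of analytic functions with a thin range, in the next proof, is in the spirit of the nearly positive elements of Blecher and Read \cite{br}.

\begin{theorem}\label{D1}
Suppose that $K_\sigma$ is separable and that $\sigma$ factors approximately through each of $\tau_1,\tau_2,\dots$. Then $\sigma\precsim\bigoplus_n\tau_n$.
\end{theorem}
\noindent\textbf{Proof} Suppose first that $\sigma$ factors approximately through $\tau$, and let $\delta>0$. We claim that there are $x'\in Op(\sigma,\tau)$, $y'\in Op(\tau,\sigma)$ and $d\in Op(\sigma,\sigma)$, with $d$ in any prescribed strong neighbourhood of $0$, such that
\begin{equation}\label{rot}
y'x'+d^2=I,\qquad x'^*x'+d^*d\le e^{2\delta},\qquad y'y'^*+dd^*\le e^{2\delta}.
\end{equation}

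For $0<r<1$ the function
$$u(\lambda)=\frac{\pi}{2}\,\frac{\mathrm{artanh}(r\lambda)}{\mathrm{artanh}(r)}$$
is odd and analytic near the closed unit disc, and $u(1)=\pi/2$. Since $|\mathrm{Im}\,\mathrm{artanh}|<\pi/4$ on the open disc, we can fix $r$ so that $|\mathrm{Im}\,u|\le\delta$ on the closed disc. Write $\sin u(\lambda)=\lambda f(\lambda^2)$ and $\cos u(\lambda)=g(\lambda^2)$. Then $f,g$ are analytic near the closed disc, $\lambda f(\lambda)^2+g(\lambda)^2=1$ and $g(1)=0$.

For contractions $x\in Op(\sigma,\tau)$ and $y\in Op(\tau,\sigma)$ put
$$z=\begin{pmatrix}0&x\\y&0\end{pmatrix},\qquad x'=xf(yx),\qquad y'=f(yx)y,\qquad d=g(yx).$$
Then $y'x'+d^2=I$ and
$$e^{iu(z)}=\begin{pmatrix}g(xy)&ix'\\iy'&d\end{pmatrix}.$$
By von Neumann's inequality this matrix has norm at most $e^\delta$. Its second column and second row give the inequalities in (\ref{rot}). As $yx\to I$ strongly, $d\to g(1)I=0$ strongly. This proves the claim.

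Now choose $\delta_n>0$ with $\prod_ne^{\delta_n}\le1+\epsilon$, and a dense sequence $(\zeta_i)$ in $K_\sigma$. Put $a_0=b_0=I$. Inductively choose $x_n',y_n',d_n$ satisfying (\ref{rot}) for $\tau_n$ and $\delta_n$, with $\|d_na_{n-1}\zeta_i\|<1/n$ for $i\le n$. Put $a_n=d_na_{n-1}$ and $b_n=b_{n-1}d_n$. By induction, the column and the row
$$(x'_1a_0,\dots,x'_na_{n-1},a_n)^T,\qquad(b_0y_1',\dots,b_{n-1}y'_n,b_n)$$
have norm at most $e^{\delta_1+\dots+\delta_n}$, and their product is $I$. In particular $(a_n)$ and $(b_n)$ are bounded, so $a_n\to0$ and $b_na_n\to0$ strongly. The infinite column $x=(x_n'a_{n-1})_n$ and the infinite row $y=(b_{n-1}y'_n)_n$ therefore have norm at most $1+\epsilon$ and satisfy $yx=I$. $\qquad\Box$

\begin{theorem}\label{D2}
Let $B$ be a weak* closed algebra on a separable Hilbert space, and let $Y$ be a right dual operator $B$-module. The following are equivalent:

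(i) $Y$ is weak* rigged.

(ii) For every $\epsilon>0$ there are a set $J$ and weak* continuous module maps $\phi:Y\to C^w_J(B)$, $\psi:C^w_J(B)\to Y$ with $\psi\phi=\mathrm{id}_Y$ and $\|\phi\|_{cb},\|\psi\|_{cb}\le1+\epsilon$.
\end{theorem}
\noindent\textbf{Proof} (i)$\Rightarrow$(ii): We may assume that $B$ has infinite multiplicity and $Y=Op(\theta)$. The lattice $\Lat{B}$ is strongly separable, so each cyclic summand $\theta_j$ of $\theta$ acts on a separable space. By Theorems \ref{B5} and \ref{D1}, $\theta_j\precsim\iota^{(\infty)}$. Hence $\theta\precsim\iota^{(J)}$ for some set $J$. Since $Op(\iota^{(J)})=C^w_J(B)$, left multiplication by the resulting operators $x,y$ gives $\phi,\psi$.

(ii)$\Rightarrow$(i): Truncate $\phi$ and $\psi$ to finite subsets of $J$ and divide them by $1+\epsilon$. We obtain pairs of maps as in Definition \ref{rigged}, and $\mathrm{id}_Y$ is in the point-weak* closure of their compositions. $\qquad\Box$

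\medskip

The next lemma is the Eilenberg swindle, with control of the norms.

\begin{lemma}\label{D3}
If $\sigma^{(\infty)}\precsim\tau$, then $\sigma\oplus\tau\sim\tau$.
\end{lemma}
\noindent\textbf{Proof} Take $x,y$ as in the definition of $\sigma^{(\infty)}\precsim\tau$, and let $w:K_\sigma\oplus K_\sigma^\infty\to K_\sigma^\infty$ be the natural unitary. Define
$$S(\alpha,\beta)=xw(\alpha,y\beta)+(I-xy)\beta,\qquad\alpha\in K_\sigma,\ \beta\in K_\tau.$$
Its inverse sends $\beta$ to $(\alpha,x\alpha'+(I-xy)\beta)$, where $(\alpha,\alpha')=w^*y\beta$. So $S\in Op(\sigma\oplus\tau,\tau)$ and $S^{-1}\in Op(\tau,\sigma\oplus\tau)$.

Let $v$ be the isometry in the polar decomposition of $x$. Since $yx=I$, we have $\|x-v\|\le\epsilon$ and $\|x-y^*\|^2\le2(1+\epsilon)^2-2$. If we replace $x,y$ by $v,v^*$ in the formula for $S$, we obtain a unitary. Hence $\|S\|$ and $\|S^{-1}\|$ tend to $1$ as $\epsilon\to0$. $\qquad\Box$

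\begin{corollary}\label{D4}
Let $A,B$ be weakly* Morita equivalent algebras acting on separable spaces. For every $\epsilon>0$ there is a weak* bicontinuous algebraic isomorphism $\Phi:B\,\overline\otimes\,B(\ell^2)\to A\,\overline\otimes\,B(\ell^2)$ which is multiplicative and satisfies $\|\Phi\|_{cb},\|\Phi^{-1}\|_{cb}\le1+\epsilon$.
\end{corollary}
\noindent\textbf{Proof} Assume that $B$ has infinite multiplicity and take $\theta$ from Lemma \ref{C3}. The unit ball of $A$ is weak* metrizable, so a sequence of the products $y_tx_t$ in Theorem \ref{B5} converges to $I$. Hence $K_\theta$ is separable. Theorem \ref{D1} gives $\theta\precsim\iota^{(\infty)}$ and $\iota\precsim\theta^{(\infty)}$. By Lemma \ref{D3},
$$\iota^{(\infty)}\sim\iota^{(\infty)}\oplus\theta^{(\infty)}\sim\theta^{(\infty)}.$$
Take for $\Phi$ the conjugation by an operator implementing this relation. $\qquad\Box$

\section{Examples}

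\begin{example}
We cannot take $\epsilon=0$ in Theorem \ref{D2}; compare \cite[Section 4]{bkraus}. Let $\cl L$ be the nest of the projections $P_s=\chi_{[0,s]}$ on $L^2[0,1]$. Let $\theta(P_s)=\chi_{[0,s]}$ on $L^2(m)$, where $m$ is a continuous singular probability measure. Then $Op(\theta)$ is weak* rigged. If $\phi,\psi$ were complete contractions, Proposition \ref{B6} would give contractions $x\in Op(\theta,\iota^{(J)})$ and $y\in Op(\iota^{(J)},\theta)$ with $yx=I$. Then $y=x^*$, so the isometry $x$ would intertwine $\theta(P_s)$ and $P_s^{(J)}$. This is impossible because $m$ is singular.
\end{example}

\begin{example}
Theorem \ref{B5} and the uniqueness in Theorem \ref{main} fail for general reflexive algebras. For $\lambda\in\mathbb C$ put $V_\lambda=\mathbb C(\lambda,1)$, and put $V_\infty=\mathbb C(1,0)$. For each $k$ and each triple $\alpha=(D,c,d)$ of $k\times k$ matrices with $c,d$ invertible, define an invertible operator on $\mathbb C^k\oplus\mathbb C^k=\mathbb C^2\otimes\mathbb C^k$ by
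$$s_\alpha(v,v')=(d^{-1}(v-Dv'),cv').$$
Let $P_\lambda$ be the direct sum, over all $\alpha$, of the projections onto $s_\alpha(V_\lambda\otimes\mathbb C^k)$. If $\lambda$ is not an eigenvalue of $D$, this subspace is the graph of $c(\lambda-D)^{-1}d$.

The projections $P_\lambda$, together with $0$ and $I$, form a lattice $\cl L$. The algebra $B=\Alg{\cl L}$ contains all operators $s_\beta(I_2\otimes a)s_\alpha^{-1}$ between summands, and it follows that $\Lat{B}=\cl L$. Let $\theta(P_\lambda)$ be the projection of $\mathbb C^2$ onto $V_{\bar\lambda}$, the graph of $1/\bar\lambda$. This defines a homomorphism.

To prove that $\theta$ is normal it suffices to verify (\ref{poly}). The elements of $G$ are the pairs
$$\left(sI+\int P_\lambda\,d\mu(\lambda),\ sI+\int\theta(P_\lambda)\,d\mu(\lambda)\right),$$
where $\mu$ is a positive measure on the Riemann sphere and $0\le s\le1-\|\mu\|$. Fix finitely many such measures. Outside a set of small measure, approximate $1/\bar\lambda$ in the spherical metric by a function which is constant on each of finitely many disjoint closed squares and vanishes at $\infty$. Runge's theorem then shows that $1/\bar\lambda$ is a limit in measure of functions
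$$r(\lambda)=\sum_{j=1}^k\frac{c_j}{\lambda-\lambda_j}$$
whose poles are not atoms of the measures. We can write $r(\lambda)\oplus0_{k-1}=c(\lambda-D)^{-1}d$ with $D=\mathrm{diag}(\lambda_j)$ and $c,d$ of rank at most one. Approximating $c,d$ by invertible matrices and using dominated convergence, we obtain (\ref{poly}).

On the other hand, a linear map of $\mathbb C^2$ which sends every $V_\lambda$ into $V_{\bar\lambda}$ is zero. Hence $Op(\theta)=0$, although $K_\theta\ne0$.
\end{example}

\section{Similarity of commutative subspace lattices}

In this section all Hilbert spaces are separable and $\cl L$ is a CSL on $H$. An \textbf{interval} of $\cl L$ is a projection $E=PQ^\bot$ with $P,Q\in\cl L$; we may take $Q\le P$. It is \textbf{Boolean} if $\cl LE$ is a Boolean algebra of projections on $E(H)$. Equivalently, $\{L\in\cl L:Q\le L\le P\}$ is a complemented lattice. By Proposition \ref{B1}, an isomorphism $\theta:\cl L\to\cl N$ of CSLs extends to a $*$-isomorphism of $C^*(\cl L)$ onto $C^*(\cl N)$. This extension matches the Boolean intervals of the two lattices.

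\begin{definition}
The isomorphism $\theta$ \textbf{preserves multiplicity} if, for each Boolean interval $E$, there is a unitary from $E(H)$ onto $\theta(E)(K_\theta)$ which carries $LE$ to $\theta(L)\theta(E)$ for all $L\in\cl L$.
\end{definition}

The nonzero Boolean intervals of a nest are its atoms, so for nests this says that the dimensions of the atoms are preserved.

We call a normal homomorphism $\rho$ \textbf{diffuse} if there is no nonzero reducing subspace on which $\rho(\cl L)$ restricts to a Boolean algebra.

\begin{lemma}\label{E1}
Let $(E_j)$ be a maximal orthogonal family of nonzero Boolean intervals and put $E_c=I-\sum E_j$. The restriction of $\iota$ to $E_c(H)$ is diffuse.
\end{lemma}
\noindent\textbf{Proof} Suppose that $0\ne E\le E_c$ is a projection commuting with $\cl L$, and that $\cl LE$ is Boolean. Put
$$P=\wedge\{L\in\cl L:L\ge E\},\qquad Q=\vee\{L\in\cl L:LE=0\},\qquad F=PQ^\bot.$$
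Then $F\ge E$. Given $L\in\cl L$, choose $L'\in\cl L$ with $L'E=L^\bot E$. Then $LL'\le Q$ and $L\vee L'\ge P$, so $L'F=L^\bot F$. Thus $\cl LF$ is a complete Boolean algebra. It contains every $E_jF$, and hence $E_cF$. Therefore $E_cF$ is a nonzero Boolean interval orthogonal to all the $E_j$, a contradiction. $\qquad\Box$

\medskip

For diffuse homomorphisms, the vector in Lemma \ref{B2} can be chosen with small support. The first step of the proof is a form of Arveson's null set theorem \cite{arv}.

\begin{lemma}\label{E2}
Let $\rho$ be diffuse, $\xi\in K_\rho$ be a unit vector, $\mu$ be a normal state of $\cl L''$ and $0<\delta<1$. There are a projection $F\in\cl L''$ and a vector $\eta\in F(H)$ such that $\mu(F)<3\delta$ and
$$\left|\,\|P\eta\|^2-\|\rho(P)\xi\|^2\right|<5\delta\qquad\forall P\in\cl L.$$
\end{lemma}
\noindent\textbf{Proof} Choose a strongly dense sequence $(P_n)$ in $\cl L$, and give $\Omega=\{0,1\}^{\mathbb N}$ the coordinatewise order. There is a $*$-homomorphism $C(\Omega)\to C^*(\cl L)$ taking the $n$-th coordinate to $P_n$. Write $E_U$ for the image of the characteristic function of a clopen set $U$. The increasing clopen sets give a strongly dense subset of $\cl L$.

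Define probability measures on $\Omega$ by $\mu(U)=\mu(E_U)$ and $\nu(U)=\|\rho(E_U)\xi\|^2$. Restricting $\rho$ to the cyclic subspace of $\xi$, we may assume that $K_\rho=L^2(\nu)$, $\xi=1$ and $\rho(E_U)=\chi_U$.

{\em Step 1. If $\nu(S)>0$, there is a nonzero positive measure on $\{(s,t)\in S\times S:s<t\}$ whose marginals are dominated by $\nu$.}

The CSL $\rho(\cl L)\chi_S$ is not Boolean, so there is $S_1\subset S$ with $\chi_{S_1}\notin\rho(\cl L)\chi_S$. Let $a,b$ be the restrictions of $\nu$ to $S_1$ and $S\setminus S_1$. Since a CSL is strongly closed, the infimum $\kappa$ of $a(\Omega\setminus U)+b(U)$ over the increasing clopen sets is positive. Apply Theorem \ref{A4} to the cylinders $Z_i$, $i\in\{0,1\}^n$, and put
$$\gamma_n=\sum_{c_{ij}>0}\frac{c_{ij}}{a(Z_i)b(Z_j)}\;a|_{Z_i}\times b|_{Z_j}.$$
This measure has mass at least $\kappa$, has marginals dominated by $a$ and $b$, and is supported where $s_k\le t_k$ for all $k\le n$. A weak* cluster point of $(\gamma_n)$ is nonzero and is concentrated on $\{s\le t\}\cap(S_1\times(S\setminus S_1))$, as required.

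Fix $N$ with $(1-\delta)^N<\delta$. By a {\em chain} we mean a finite positive measure $\Gamma$ on $\{t_1<\dots<t_N\}\subset\Omega^N$ whose marginals $\Gamma_1,\dots,\Gamma_N$ are absolutely continuous with respect to $\nu$.

{\em Step 2. If $\nu(S)>0$, there is a nonzero chain concentrated on $S^N$.}

By Step 1 and exhaustion, there is a finite measure $\gamma$ on $\{(s,t)\in S\times S:s<t\}$ whose first marginal is equivalent to $\nu|_S$ and whose second marginal is absolutely continuous with respect to $\nu|_S$. Disintegrate $\gamma$ over its first marginal to obtain a Markov kernel. This kernel preserves absolute continuity with respect to $\nu|_S$. The law of the first $N$ positions of the Markov process with initial measure $\nu|_S$ is therefore a chain.

{\em Step 3. There is a chain of mass $1$ with $\|\Gamma_1-\nu\|<\delta$ and $\|\Gamma_N-\nu\|<\delta$.}

The pairs $(\Gamma_1,\Gamma_N)$ form a convex cone in $L^1(\nu)\oplus L^1(\nu)$. It suffices to show that $(\nu,\nu)$ is in its closure. Otherwise there are real $f,g\in L^\infty(\nu)$ such that $\int f\,d\Gamma_1\le\int g\,d\Gamma_N$ for every chain, while $\int f\,d\nu>\int g\,d\nu$. For some real $r$ the set $S=\{f>r>g\}$ then has positive measure. A nonzero chain on $S^N$ gives a contradiction.

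{\em Step 4.} Fix $\Gamma$ as in Step 3. Choose $n$ so that, outside a set of $\Gamma$-measure less than $\delta$, the points $t_1,\dots,t_N$ lie in distinct cylinders of length $n$. Select each of these cylinders independently with probability $\delta$, and let $V$ be the union of those selected. The expected value of
$$\mu(V)+\Gamma\{t_i\notin V\ \text{for all}\ i\}$$
is less than $\delta+\delta+(1-\delta)^N<3\delta$. Fix $V$ for which this quantity is less than $3\delta$, and put $F=E_V$.

Let $\nu'$ be the distribution under $\Gamma$ of the first $t_i$ which lies in $V$, taking $t_N$ if there is none. Then $\nu'\ll\nu$ and $\nu'(V)>1-3\delta$. Also $\Gamma_1(U)\le\nu'(U)\le\Gamma_N(U)$ for increasing $U$. By density, the unit vector $\xi'=(d\nu'/d\nu)^{1/2}$ satisfies
$$\left|\,\|\rho(P)\xi'\|^2-\|\rho(P)\xi\|^2\right|\le\delta\qquad\forall P\in\cl L.$$
Apply Lemma \ref{B2} to $\xi'$, with $\epsilon<\delta$, to obtain a unit vector $\eta'\in H$. Since $F$ is a linear combination of members of $\cl L$, we have $\|F\eta'\|^2>1-3\delta$ when $\epsilon$ is small enough. Then $\eta=F\eta'$ has the required property. $\qquad\Box$

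\begin{theorem}\label{E3}
If $\rho$ is a diffuse normal homomorphism of $\cl L$, then $\rho\oplus\iota\sim\iota$.
\end{theorem}
\noindent\textbf{Proof} Assume that $K_\rho\neq0$, and write $\rho^{(\infty)}=\bigoplus_{j\in\mathbb N}\sigma_j$, where each $\sigma_j$ is diffuse and has a cyclic unit vector $\xi_j$. Partition $\mathbb N$ into infinite sets $N_{j,k}$, $j,k\in\mathbb N$. By Lemma \ref{E2} we can choose, inductively, projections $F_m\in\cl L''$ and vectors $\eta_m\in F_m(H)$ such that $\|F_m\eta_l\|<2^{-m}$ for $l<m$, and
$$\sup_{P\in\cl L}\left|\,\|P\eta_m\|^2-\|\sigma_j(P)\xi_j\|^2\right|<2^{-m}\qquad\text{for }m\in N_{j,k}.$$
The projections $G_m=F_m\prod_{n>m}F_n^\bot$ are pairwise orthogonal, and $\|\eta_m-G_m\eta_m\|\le2^{-m}$.

Let $\tau_{j,k}$ be the restriction of $\iota$ to the range of $\sum_{m\in N_{j,k}}G_m$. Lemma \ref{B4}, applied to the vectors $G_m\eta_m$, $m\in N_{j,k}$, shows that $\sigma_j$ factors approximately through $\tau_{j,k}$. By Theorem \ref{D1}, $\sigma_j\precsim\bigoplus_k\tau_{j,k}$. Therefore
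$$\rho^{(\infty)}\precsim\bigoplus_{j,k}\tau_{j,k}\precsim\iota,$$
and Lemma \ref{D3} completes the proof. $\qquad\Box$

\medskip

An invertible operator $S$ \textbf{implements} $\theta$ if $SP(H)=\theta(P)(K_\theta)$ for all $P\in\cl L$.

\begin{theorem}\label{E4}
Let $\theta:\cl L\to\cl N$ be an isomorphism between CSLs on separable Hilbert spaces. The following are equivalent:

(i) $\theta$ is implemented by an invertible operator.

(ii) For every $\epsilon>0$, $\theta$ is implemented by an invertible operator within distance $\epsilon$ of a unitary.

(iii) For every $\epsilon>0$ there is a unitary $U$ with $\|UPU^*-\theta(P)\|\le\epsilon$ for all $P\in\cl L$.

(iv) $\theta$ preserves multiplicity.
\end{theorem}
\noindent\textbf{Proof} (iv)$\Rightarrow$(ii): Let $(E_j)$ be a maximal orthogonal family of nonzero Boolean intervals of $\cl L$. Then $(\theta(E_j))$ is such a family for $\cl N$. The projections $\sum E_j$ and $\sum\theta(E_j)$ give decompositions $\iota=\alpha\oplus\beta$ and $\theta=\alpha'\oplus\beta'$. Here $\alpha$ and $\alpha'$ are unitarily equivalent by (iv), while $\beta$ and $\beta'$ are diffuse by Lemma \ref{E1}. Apply Theorem \ref{E3} to the homomorphism $\beta'$ of $\cl L$ and to the homomorphism $\beta\circ\theta^{-1}$ of $\cl N$. We obtain
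$$\iota\sim\iota\oplus\beta'=\alpha\oplus\beta\oplus\beta'\sim\alpha'\oplus\beta'\oplus\beta=\theta\oplus\beta\sim\theta.$$
So $\theta$ is implemented by an operator $S$ with $\|S\|,\|S^{-1}\|\le1+\epsilon$. Such an operator is within $\epsilon$ of the unitary in its polar decomposition.

(ii)$\Rightarrow$(i) is trivial.

(ii)$\Rightarrow$(iii): Let $S$ implement $\theta$ with $\|S-U\|\le\epsilon<1$. Then $\|\theta(P)^\bot UP\|\le\epsilon$ and
$$\|P^\bot U^*\theta(P)\|\le\|S^{-1}-U^*\|\le\epsilon/(1-\epsilon).$$
Hence $\|UP-\theta(P)U\|\le\epsilon/(1-\epsilon)$ for all $P$.

For the remaining implications, fix a Boolean interval $E=P-Q$. It suffices to find an invertible operator $T:E(H)\to\theta(E)(K_\theta)$ intertwining $LE$ and $\theta(L)\theta(E)$ for all $L$, since the unitary in its polar decomposition then does the same.

(i)$\Rightarrow$(iv): If $S$ implements $\theta$, the compression $T=\theta(E)S|_{E(H)}$ is invertible and maps the range of $LE$ into the range of $\theta(L)\theta(E)$. The complement of $LE$ in $E$ has the same form, so $T$ intertwines these projections.

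(iii)$\Rightarrow$(iv): Take $U$ as in (iii) with $\epsilon<1/6$. The operators
$$g=(2L-I)E=2LP-2LQ-P+Q,\qquad L\in\cl L,$$
form an abelian group with identity $E$, and $\|Ug-\theta(g)U\|\le6\epsilon$. So each $\theta(g)Ug$ is within $6\epsilon$ of both $UE$ and $\theta(E)U$. Let $T$ be the average of $\theta(g)Ug$ with respect to an invariant mean. Then $T=\theta(E)TE$ and $Tg=\theta(g)T$ for all $g$. Moreover $T$ is bounded below on $E(H)$ and $T^*$ is bounded below on $\theta(E)(K_\theta)$, so $T$ is invertible between these spaces. $\qquad\Box$

\medskip

If $\cl L$ has no nonzero Boolean interval, then (iv) is vacuous. In particular, such a lattice is similar to each of its countable ampliations. For continuous nests this is a theorem of Larson \cite{lar}.

Finally, Proposition \ref{B6} and Theorem \ref{E4} give the isomorphic version of the classification in Theorem \ref{main}.

\begin{corollary}
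Let $\sigma,\tau$ be continuous homomorphisms of $\cl L$ onto separably acting CSLs. There is a weak* continuous completely bounded module map of $Op(\sigma)$ onto $Op(\tau)$ with completely bounded inverse if and only if $\sigma(P)\mapsto\tau(P)$ is a well defined lattice isomorphism which preserves multiplicity. In this case the map and its inverse can be chosen with completely bounded norms arbitrarily close to $1$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{and} N. T. Andersen, Compact perturbations of reflexive algebras, {\em J. Funct. Anal.} 38 (1980), 366--400.

\bibitem{arv} W. Arveson, Operator algebras and invariant subspaces, {\em Ann. of Math.} 100 (1974), 433--532.

\bibitem{b} D. P. Blecher, Rigged modules II: multipliers and duality, arXiv:1608.00179.

\bibitem{bk} D. P. Blecher and U. Kashyap, Morita equivalence of dual operator algebras, arXiv:0709.0757.

\bibitem{bk2} D. P. Blecher and U. Kashyap, A characterization and a generalization of $W^*$-modules, arXiv:0712.1236.

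\bibitem{bk3} D. P. Blecher and U. Kashyap, Rigged modules I: modules over dual operator algebras and the Picard group, arXiv:1608.00178.

\bibitem{bkraus} D. P. Blecher and J. E. Kraus, On a generalization of $W^*$-modules, arXiv:0910.5404.

\bibitem{bm} D. P. Blecher and C. Le Merdy, {\em Operator algebras and their modules}, Oxford University Press, 2004.

\bibitem{br} D. P. Blecher and C. J. Read, Order theory and interpolation in operator algebras, {\em Studia Math.} 225 (2014), 61--95.

\bibitem{dav2} K. R. Davidson, Commutative subspace lattices, {\em Indiana Univ. Math. J.} 27 (1978), 479--490.

\bibitem{davsim} K. R. Davidson, Similarity and compact perturbations of nest algebras, {\em J. Reine Angew. Math.} 348 (1984), 72--87.

\bibitem{dav} K. R. Davidson, {\em Nest algebras}, Longman, 1988.

\bibitem{dp} K. R. Davidson and D. R. Pitts, Approximate unitary equivalence of completely distributive commutative subspace lattices, {\em Integral Equations Operator Theory} 22 (1995), 196--211.

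\bibitem{ele} G. K. Eleftherakis, TRO equivalent algebras, arXiv:math/0607488.

\bibitem{ele3} G. K. Eleftherakis, Morita equivalence of nest algebras, arXiv:1002.2335.

\bibitem{source} G. K. Eleftherakis, Applications of operator space theory to nest algebra bimodules, arXiv:1201.0293.

\bibitem{elepaul} G. K. Eleftherakis and V. I. Paulsen, Stably isomorphic dual operator algebras, arXiv:0705.2921.

\bibitem{ff} L. R. Ford and D. R. Fulkerson, Maximal flow through a network, {\em Canad. J. Math.} 8 (1956), 399--404.

\bibitem{hop} A. Hopenwasser, The equation $Tx=y$ in a reflexive operator algebra, {\em Indiana Univ. Math. J.} 29 (1980), 121--126.

\bibitem{lance} E. C. Lance, Some properties of nest algebras, {\em Proc. London Math. Soc.} 19 (1969), 45--68.

\bibitem{lar} D. R. Larson, Nest algebras and similarity transformations, {\em Ann. of Math.} 121 (1985), 409--427.

\bibitem{pas} W. L. Paschke, Inner product modules over $B^*$-algebras, {\em Trans. Amer. Math. Soc.} 182 (1973), 443--468.

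\bibitem{rief} M. A. Rieffel, Morita equivalence for $C^*$-algebras and $W^*$-algebras, {\em J. Pure Appl. Algebra} 5 (1974), 51--96.

\end{thebibliography}

\end{document}
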